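\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Hilbert's 17th Problem for matrices of unbounded size]
{Hilbert's 17th Problem for matrices \\ with degree bounds independent of the size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{12D15, 14P05, 15A54, 15A63}
\keywords{Hilbert's 17th problem, sums of squares, positive semidefinite matrix, degree bounds, polynomial matrix inequality}

\begin{abstract}
Let $A$ be an everywhere positive semidefinite $n\times n$ matrix whose entries are real polynomials of degree at most $d$ in $m$ variables. We prove that, apart from a remainder of rank at most $\delta n$, the matrix $A$ is a sum of squares of symmetric rational matrices whose degrees are bounded in terms of $m$, $d$ and $\delta$ alone. The remainder cannot be omitted. If matrix denominators are allowed, the degree needed is, up to logarithms, at most the bound for one scalar polynomial of degree $d/\delta$. We also show that a polynomial matrix inequality of any size can be replaced, up to a fraction $\delta$ of the eigenvalues, by $O_m(\log(2d/\delta))$ scalar inequalities of degree $O_m(d/\delta)$.
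\end{abstract}

\maketitle

The purpose of this note is to show that nearly all of a positive semidefinite polynomial matrix can be certified in a degree that does not depend on its size. Write $x=(x_1,\ldots,x_m)$, and call a symmetric matrix over $\R(x)$ \textit{psd} if it is positive semidefinite at every real point where it is defined. A matrix has \textit{degree at most $D$} if each entry is a polynomial of degree at most $D$ or, in the rational case, a quotient of two such polynomials. Throughout, $m,d\geq 1$ are integers and $0<\delta\leq 1$.

\begin{theorem}\label{main}
There is a number $D=D(m,d,\delta)$ with the following property. For every $n$, every psd $n\times n$ matrix $A$ over $\R[x]$ of degree at most $d$ can be written
\[ A=B_1^2+\cdots+B_N^2+E, \]
where the $B_i$ are symmetric matrices over $\R(x)$ of degree at most $D$, and $E$ is psd of rank at most $\delta n$.
\end{theorem}

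For $n=1$ and $\delta<1$ this is Artin's theorem with a degree bound, which we use in the following form.

\begin{theorem}[Lombardi, Perrucci, Roy \cite{LPR}]\label{lpr}
If $f\in\R[x]$ is nonnegative on $\R^m$ and has degree at most $t$, then $q^2f$ is a sum of squares of polynomials for some nonzero $q\in\R[x]$ of degree at most $2^{2^{2^{t^{4^m}}}}$.
\end{theorem}

The shape of this bound will not matter. Fix any nondecreasing function $\beta$ from the positive integers to themselves, with $\beta(t)\geq t$ and $\beta(2t)\geq 2\beta(t)$, such that $q$ can always be chosen with $\deg(qf)\leq\beta(t)$. For instance, one may add $t$ to the bound in Theorem \ref{lpr}. Put $\gamma=2\cdot 3^m$. Our proof of Theorem \ref{main} gives $D=2\beta(\lceil 7d\delta^{-\gamma}\rceil)$.

Artin's theorem was extended to matrices by Gondard and Ribenboim \cite{GR} and by Procesi and Schacher \cite{PS}. Constructive reductions to the scalar case are due to Hillar and Nie \cite{HN}, who use the minimal polynomial, and to Schm\"udgen \cite{Sch}, who uses Gaussian elimination. Both apply Artin's theorem to polynomials whose degrees grow at least linearly with $n$. For freely noncommuting variables, Jindal, Klep and Vol\v{c}i\v{c} \cite{JKV} have obtained certificates whose complexity is independent of the size of the coefficients. They also show that in commuting variables Artin's theorem fails for operator coefficients. Theorem \ref{main} says that the dependence on $n$ can nevertheless be confined to an arbitrarily small fraction of the rank. Example \ref{lower} shows that it cannot be removed altogether.

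Our second result lowers the exponent $\gamma$ to $1+o(1)$ by allowing matrix denominators. Let $P_e$ be the space of polynomials of degree at most $e$, and let $h(e)=\binom{e+m}{m}$ be its dimension.

\begin{theorem}\label{nearlinear}
Let $A$ be a psd $n\times n$ matrix over $\R[x]$ of degree at most $d$. Put $\ell=\lceil\log_2(8/\delta)\rceil$, and let $e$ be an integer with
\[ e\geq 4m\ell\cdot\beta\bigl(3\cdot 2^\ell d\,(2\ell)^\gamma\bigr). \]
Then there are $r\geq1$ and polynomial matrices $Q$ and $S$ such that
\begin{equation}\label{cert}
Q^T(I_r\otimes A)\,Q=S^TS,
\end{equation}
and the columns of $Q$ span a real subspace of $P_e^{nr}$ of dimension at least $(1-\delta)nr\,h(e)$. In particular, $Q$ has rank at least $(1-\delta)nr$.
\end{theorem}

As $2^\ell\leq16/\delta$, the scalar theorem is used here only in degree $O_m\bigl((d/\delta)\log^\gamma(2/\delta)\bigr)$. We do not improve the scalar bound itself, and in particular we do not decide whether it can be made polynomial in $m$. Any improvement of $\beta$ carries over to both theorems.

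Theorem \ref{nearlinear} has a dual reading in terms of semidefinite relaxations. Let $L$ be a linear functional on $P_{2e+d}$ that is nonnegative on squares. The diagonal entries of (\ref{cert}) show that $S$ has degree at most $e+d/2$. Applying $L$, we find that the localizing form $w\mapsto L(w^TAw)$ on $P_e^n$ has at most a fraction $\delta$ of negative eigenvalues, whatever the value of $n$.

Everything rests on the next statement, which involves no positivity. Vectors $g$ and $g'$ are called \textit{$A$-orthogonal} if $g^TAg'=0$.

\begin{theorem}\label{diag}
Let $K$ be a field of characteristic not $2$, and let $A$ be a symmetric $n\times n$ matrix over $K[x]$ of degree at most $d$ and rank $\rho$. There are pairwise $A$-orthogonal vectors $g_1,\ldots,g_\rho\in K[x]^n$ with
\[ g_s^TAg_s\neq0\qquad\text{and}\qquad \deg g_s\leq d\,(\rho/s)^\gamma\qquad(1\leq s\leq\rho). \]
\end{theorem}

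Let us deduce Theorem \ref{main}. Put $v_s=Ag_s$ and $f_s=g_s^TAg_s$, so that $f_s$ is nonnegative. The $g_s$ and the kernel of $A$ together span $\R(x)^n$. Testing on these vectors gives
\[ A=\sum_{s=1}^{\rho}\frac{v_sv_s^T}{f_s}. \]
Let $E$ be the sum of the terms with $s\leq\delta\rho$. For any other $s$ we have $\deg g_s\leq d\delta^{-\gamma}$, so the nonnegative polynomial $u=f_s\,v_s^Tv_s\neq 0$ has degree at most $t=\lceil7d\delta^{-\gamma}\rceil$. Write $q^2u=\sum_jp_j^2$ with $\deg(qu)\leq\beta(t)$. Then $\deg p_j\leq\beta(t)$ as well, and
\[ \frac{v_sv_s^T}{f_s}=\sum_j\left(\frac{p_j}{qu}\,v_sv_s^T\right)^2. \]
The matrices being squared are symmetric of degree at most $2\beta(t)$, as required.

A further application concerns a polynomial matrix inequality $G(x)\succeq0$. Exact descriptions by scalar inequalities, such as the one by principal minors or the one in \cite{Huang}, grow with the size of $G$. A tolerance $\delta$ again removes this dependence.

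\begin{theorem}\label{pmi}
Let $G$ be a symmetric $n\times n$ matrix over $\R[x]$ of degree at most $d$, with $\det G\neq0$. There are $O_m(\log(2d/\delta))$ nonzero polynomials $f_i$ of degree $O_m(d/\delta)$, each of the form $g^TG^{\otimes j}g$, such that for all $a\in\R^m$:
\begin{enumerate}
\item if $G(a)$ is positive semidefinite, then $f_i(a)\geq0$ for all $i$;
\item if $f_i(a)>0$ for all $i$, then $G(a)$ has fewer than $\delta n$ negative eigenvalues.
\end{enumerate}
\end{theorem}

The proof of Theorem \ref{diag} compares numbers of unknowns and equations, as in the Tsen--Lang theorem. The idea of exhausting a space through successive orthogonal complements, changing the scale at each stage, is close to the use that Elek and Grabowski \cite{EG} make of Ornstein--Weiss tilings. We need two elementary estimates. Since $h(e+a)/h(e)=\prod_{j=1}^m(1+a/(e+j))$, we have
\begin{equation}\label{growth}
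\frac{h(e+a)}{h(e)}\leq\left(1+\frac{a}{e+1}\right)^m\quad(a\geq0),\qquad
\frac{h(e-a)}{h(e)}\geq1-\frac{ma}{e+1}\quad(0\leq a\leq e).
\end{equation}

\begin{lemma}\label{rank}
Let $F$ be a field containing $K$, and identify $P_e\subseteq K[x]$ with a subspace of $F$ by some injective $K$-linear map. If a $K$-subspace $W\subseteq P_e^n$ spans an $F$-space of dimension $k$, then $\dim_KW\leq k\,h(e)$.
\end{lemma}

\begin{proof}
The projection to some $k$ of the coordinates is injective on the $F$-span of $W$, and it maps $W$ into $P_e^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{diag}]
A symmetric matrix of rank $\rho$ has a nonsingular principal $\rho\times\rho$ submatrix. Working with this submatrix and padding vectors with zeros, we may assume $\rho=n$. Put $t_s=d(n/s)^\gamma\geq d$. We choose the vectors in the order $g_n,g_{n-1},\ldots,g_1$.

Suppose $g_n,\ldots,g_{s+1}$ have been found. Let $e=\lfloor t_s\rfloor$ and
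\[ W=\{g\in P_e^n:\ g_u^TAg=0\ \text{ for }s<u\leq n\}. \]
The polynomial $g_u^TAg$ has degree at most $e+\lfloor t_u\rfloor+d$. Since $t_u+d\leq2t_u$ and $e+1>t_s$, it follows from (\ref{growth}) that its vanishing imposes at most
\[ h(e)\bigl(1+2(s/u)^\gamma\bigr)^m\leq h(e)\bigl(1+(3^m-1)(s/u)^\gamma\bigr) \]
linear conditions on $g$. The last inequality is the convexity of $y\mapsto(1+2y)^m$ on $[0,1]$. Comparison with an integral gives $\sum_{u>s}(s/u)^\gamma\leq s/(\gamma-1)$. Hence
\[ \dim_KW\geq h(e)\left(n-(n-s)-\frac{3^m-1}{\gamma-1}\,s\right)>\frac s2\,h(e). \]
By Lemma \ref{rank}, the span of $W$ over $K(x)$ has dimension greater than $s/2$. It lies in the $A$-orthogonal complement of $g_n,\ldots,g_{s+1}$, which is a nondegenerate quadratic space of dimension $s$. So it is not totally isotropic, and there are $g,g'\in W$ with $g^TAg'\neq0$. At least one of $g$, $g'$ and $g+g'$ is then anisotropic, and we take it as $g_s$.
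\end{proof}

We turn to Theorem \ref{nearlinear}. Call a real subspace $W\subseteq(P_e^n)^r$ \textit{certified} for $A$ if there are finitely many linear maps $T_k:W\to\R[x]$ with
\[ \sum_{j=1}^rw_j^TAw_j=\sum_kT_k(w)^2\qquad\text{for all }w=(w_1,\ldots,w_r)\in W. \]
If the columns of $Q$ are a basis of $W$, this is the same as an identity (\ref{cert}). Define the \textit{defect}
\[ \df(A,e)=\inf\frac{\codim W}{nr\,h(e)}\leq 1, \]
where the infimum is over all $r\geq1$ and all certified $W\subseteq(P_e^n)^r$.

The idea is as follows. Suppose $A$ has been diagonalized on a subspace $V$ of dimension $s$. Then $A\otimes A$ contains $2s$ scaled copies of the remaining part $V^\perp$, namely those in $V\otimes V^\perp$ and $V^\perp\otimes V$. If $s$ is close to $n$, the defect of $A$ is therefore at most about half that of $A\otimes A$.

\begin{lemma}\label{halving}
Let $A$ be a psd $n\times n$ matrix over $\R[x]$ of degree at most $d$. Let $g_1,\ldots,g_s\in\R[x]^n$ be pairwise $A$-orthogonal, with $f_i=g_i^TAg_i\neq0$. Let $\sigma=\beta(\tau)$, where $\tau\geq d+2\max_i\deg g_i$. Then for $e\geq\sigma$,
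\[ \df(A,e)\leq\frac{2m\sigma}{e}+\frac{n}{2s}\cdot\frac{h(e+2\sigma)}{h(e)}\cdot\df(A\otimes A,\,e+2\sigma). \]
\end{lemma}

\begin{proof}
Choose $q_i\neq0$ such that $q_i^2f_i=\sum_ka_{ik}^2$ and $p_i=q_if_i$ has degree at most $\sigma$. Take enough pairwise anticommuting real symmetric matrices $J_k$ with $J_k^2=I$, say of size $\kappa$; tensor products of real Pauli matrices will do. Then $C_i=\sum_ka_{ik}J_k$ is symmetric, has degree at most $\sigma$, and satisfies $C_i^2=q_i^2f_iI_\kappa$.

For an $n\times\kappa$ matrix $Y$ write $\langle Y\rangle=\tr(Y^TAY)$. Set
\[ \Lambda=\bigl\{Y\in P_{e-\sigma}^{n\times\kappa}:\ g_j^TAY\in p_jP_{e-\sigma}^{1\times\kappa}\ \text{ for all }j\bigr\},\qquad U_i=p_i\Lambda\subseteq P_e^{n\times\kappa}. \]
The entries of $g_j^TAY$ lie in $P_e$, and $p_jP_{e-\sigma}$ has codimension $h(e)-h(e-\sigma)$ there. Since $s\leq n$, we get from (\ref{growth}) that
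\begin{equation}\label{codimU}
\codim U_i\leq(n+s)\kappa\bigl(h(e)-h(e-\sigma)\bigr)\leq\frac{2m\sigma}{e}\dim P_e^{n\times\kappa}.
\end{equation}

Given $Y\in\Lambda$, write $g_j^TAY=p_jz_j$ and put $Y_0=Y-\sum_jq_jg_jz_j$. The columns of $Y_0$ are $A$-orthogonal to every $g_j$, so $\langle Y\rangle=\langle Y_0\rangle+\sum_jq_j^2f_j|z_j|^2$. To the element $p_iY$ of $U_i$ we attach the matrix $X=Y_0C_i$. It has degree at most $e+\sigma+\max_j\deg g_j$, and its columns are again $A$-orthogonal to every $g_j$. Since $\langle X\rangle=q_i^2f_i\langle Y_0\rangle$,
\begin{equation}\label{split}
\langle p_iY\rangle=f_i\langle X\rangle+\sum_j|p_iz_jC_j|^2.
\end{equation}
Both $X$ and the $z_j$ depend linearly on $p_iY$.

Now take an element of $U=(U_1\times\cdots\times U_s)^2$, and let $X_1,\ldots,X_s,X_1',\ldots,X_s'$ be the matrices attached to its components. Form the $n^2\times\kappa$ matrix
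\[ w=\sum_{i=1}^s\bigl(g_i\otimes X_i+X_i'\otimes g_i\bigr), \]
which has degree at most $e+2\sigma$. In each column, the $2s$ summands are pairwise $(A\otimes A)$-orthogonal. Thus
\begin{equation}\label{tensor}
\tr\bigl(w^T(A\otimes A)w\bigr)=\sum_{i=1}^sf_i\bigl(\langle X_i\rangle+\langle X_i'\rangle\bigr).
\end{equation}

Let $W'\subseteq(P_{e+2\sigma}^{n^2})^r$ be certified for $A\otimes A$. An element of $U^r$ yields $r$ matrices $w^{(1)},\ldots,w^{(r)}$. Let $W\subseteq U^r$ be the subspace on which, for each $k\leq\kappa$, the $r$-tuple of their $k$th columns belongs to $W'$. Regard $W$ as a subspace of $(P_e^n)^{2s\kappa r}$. By (\ref{split}) and (\ref{tensor}), it is certified for $A$. Its codimension in $U^r$ is at most $\kappa\codim W'$, so (\ref{codimU}) gives
\[ \df(A,e)\leq\frac{2m\sigma}{e}+\frac{\kappa\codim W'}{2s\kappa r\cdot n\,h(e)}. \]
Taking the infimum over $r$ and $W'$ proves the lemma.
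\end{proof}

\begin{proof}[Proof of Theorem \ref{nearlinear}]
It is enough to show that $\df(A,e)<\delta$; the claim about the rank of $Q$ then follows from Lemma \ref{rank}. For $0\leq i\leq\ell$ put
\[ \tau_i=3\cdot2^id\,(2\ell)^\gamma,\qquad\sigma_i=\beta(\tau_i),\qquad e_i=e+2(\sigma_0+\cdots+\sigma_{i-1}). \]
Then $\sigma_i\leq2^{i-\ell}\sigma_\ell$ and $e_i\leq e+2\sigma_\ell$. The hypothesis reads $e\geq4m\ell\sigma_\ell$, so $h(e_i)\leq2h(e)$ by (\ref{growth}).

Assume first that $\det A\neq0$. The matrix $A_i=A^{\otimes2^i}$ is psd and nonsingular of degree at most $2^id$; let $n_i$ be its size. Apply Theorem \ref{diag} to $A_i$ and keep the vectors of index greater than $n_i/(2\ell)$. There are at least $(1-\frac1{2\ell})n_i$ of them, and they have degree at most $2^id(2\ell)^\gamma$. For $i<\ell$, Lemma \ref{halving} now gives
\[ \df(A_i,e_i)\leq\frac{2m\sigma_i}{e}+\frac{1}{2(1-\frac1{2\ell})}\cdot\frac{h(e_{i+1})}{h(e_i)}\cdot\df(A_{i+1},e_{i+1}). \]
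We chain these inequalities, using $(1-\frac1{2\ell})^{-i}\leq2$ for $i\leq\ell$ and the trivial bound $\df(A_\ell,e_\ell)\leq1$. The result is
\[ \df(A,e)\leq\sum_{i=0}^{\ell-1}\frac{4}{2^i}\cdot\frac{2m\,2^{i-\ell}\sigma_\ell}{e}+\frac4{2^\ell}
=2^{-\ell}\left(\frac{8m\ell\sigma_\ell}{e}+4\right)\leq6\cdot2^{-\ell}. \]

In general we may suppose that $A$ has rank $\rho\geq1$. Let $B$ be a nonsingular principal $\rho\times\rho$ submatrix, and let $R$ consist of the corresponding rows of $A$, so that $A=R^TB^{-1}R$. The vectors $v\in P_e^n$ with $Rv\in BP_e^\rho$ form a subspace of codimension at most $\rho(h(e+d)-h(e))$. For such a vector, the solution $y\in P_e^\rho$ of $Rv=By$ depends linearly on $v$, and $v^TAv=y^TBy$. Certified subspaces for $B$ therefore pull back to certified subspaces for $A$. Since $\sigma_\ell\geq2^\ell d$, we obtain
\[ \df(A,e)\leq\df(B,e)+\frac{h(e+d)}{h(e)}-1\leq6\cdot2^{-\ell}+\frac{2md}{e}\leq7\cdot2^{-\ell}<\delta.\qedhere \]
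\end{proof}

For Theorem \ref{pmi} we quote two standard results. By Warren \cite{Warren}, $v\geq m$ polynomials of degree at most $t$ realize at most $(11tv/m)^m$ sign vectors in $\{+,-\}^v$ on $\R^m$. By Haussler and Welzl \cite{HW}, for a family of subsets of a finite set with VC dimension at most $v$, where $v\geq 1$, there are $O(v)$ points meeting every member that contains at least one eighth of the set.

\begin{proof}[Proof of Theorem \ref{pmi}]
For $j\in\{1,\lceil1/\delta\rceil\}$, apply Theorem \ref{diag} to $G^{\otimes j}$. Keep the vectors $g_{j,s}$ with $s>n^j/8$, and put $f_{j,s}=g_{j,s}^TG^{\otimes j}g_{j,s}$. These polynomials are nonzero, have degree at most $t=6\cdot8^\gamma d/\delta$, and satisfy (1). Call $a\in\R^m$ \textit{generic} if neither $\det G$ nor any $f_{j,s}$ vanishes at $a$.

Fix $j$, and consider the sets $\{s:f_{j,s}(a)<0\}$ for generic $a$. If their VC dimension $v$ is at least $m$, then $2^v\leq(11tv/m)^m$. So in any case $v=O_m(\log t)$. Hence we can select $O_m(\log t)$ indices $s$ that meet each of these sets having at least $n^j/8$ elements. The $f_i$ are the polynomials selected in this way for the two values of $j$.

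Suppose (2) fails at $a$. Failure is an open condition, so we may take $a$ generic. Let $G(a)$ have $\nu n$ negative eigenvalues, where $\nu\geq\delta$. The fraction of negative eigenvalues of $G(a)^{\otimes j}$ is $\frac12(1-(1-2\nu)^j)$. This is at least $\frac14$ for $j=1$ if $\nu\geq\frac14$, and for $j=\lceil1/\delta\rceil$ otherwise. For this $j$, the vectors $g_{j,s}(a)$ are an orthogonal basis of a subspace of codimension at most $n^j/8$. So at least $n^j/8$ of the numbers $f_{j,s}(a)$ are negative. One of these polynomials was selected, which is a contradiction.
\end{proof}

Two examples show that the degrees in Theorems \ref{main}, \ref{nearlinear} and \ref{pmi} must grow at least like $1/\delta$. For Theorem \ref{pmi} this matches the upper bound, and for Theorem \ref{nearlinear} it does so up to logarithms and the function $\beta$. We do not know the best exponent of $1/\delta$ in Theorem \ref{main}.

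\begin{example}
Let $G$ be the matrix of the quadratic form
\[ v_0^2+\sum_{j=1}^k(v_j-x_1v_{j-1})^2+x_2v_k^2. \]
It has size $k+1$ and degree $2$. By the Cauchy--Schwarz inequality, it is positive semidefinite exactly where the irreducible polynomial $p=1+x_2(1+x_1^2+\cdots+x_1^{2k})$ is nonnegative. Take $\delta=1/(k+1)$. If finitely many nonzero polynomials $f_i$ satisfy (1) and (2), then at each real zero of $p$ one of them vanishes. So some $f_i$ is divisible by $p$ and has degree at least $2k+1=2/\delta-1$. \qed
\end{example}

\begin{example}\label{lower}
For each $k\geq2$ we construct a psd matrix $A$ of size $n=9k+3$ and degree at most $4$ in four variables with the following properties. If $\delta<1/n$, the conclusion of Theorem \ref{main} requires $D\geq k$. If $\delta<1/(48n)$, the conclusion of Theorem \ref{nearlinear} requires $e\geq2k$. In particular, there is no bound independent of $n$ when $E=0$.

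Choi \cite{Choi} found a nonnegative biquadratic form $b(y,c)$ on $\R^3\times\R^3$ that is not a sum of squares of bilinear forms. After scaling, $b(y,c)=\Gamma(yc^T)$ for a quadratic form $\Gamma$ on $3\times3$ matrices with $|\Gamma(u)|\leq|u|^2$ in the Euclidean norm. Since the cone of sums of squares is closed, there is $\varepsilon>0$ such that $b+2\varepsilon|y|^2|c|^2$ is not a sum of squares.

Call the variables $x_1,x_2,x_3,t$, and in this example let $|x|^2=x_1^2+x_2^2+x_3^2$. Put $\eta=\frac14(\varepsilon/3)^{k/2}$ and $\varphi_i=x_i^k-\eta(t+i)$. On $\R^n$ use coordinates $c_j$ and $v_{ijl}$, where $1\leq i,j\leq3$ and $1\leq l\leq k$, and set
\[ v_{ij0}=c_j,\qquad w_{ijl}=v_{ijl}-x_iv_{ij,l-1},\qquad u_{ij}=v_{ijk}-\eta(t+i)c_j. \]
Let $A$ be the matrix of the quadratic form
\[ \Gamma(u)+(\varepsilon+|x|^2)|u|^2+k(1+1/\varepsilon)|w|^2. \]
This form is clearly nonnegative when $|x|\geq1$. When $|x|\leq1$, we have $u=\varphi c^T+z$ with $z_{ij}=\sum_lx_i^{k-l}w_{ijl}$, so $|z|^2\leq k|w|^2$. As $\Gamma(u-z)=b(\varphi,c)\geq0$,
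\[ \Gamma(u)\geq-2|u||z|-|z|^2\geq-\varepsilon|u|^2-(1+1/\varepsilon)|z|^2. \]
Thus $A$ is psd.

The substitution $v_{ijl}=x_i^lc_j$ defines an $n\times3$ matrix $Z$ of degree $k$, and
\[ (Zc)^TA(Zc)=H_x(\varphi,c),\qquad\text{where }H_x(y,c)=b(y,c)+(\varepsilon+|x|^2)|y|^2|c|^2. \]
Consider the arc $x_i=(\eta(t+i))^{1/k}$, $0<t<1$, on which $\varphi=0$. It has two properties.

(i) No nonzero polynomial of degree less than $k$ vanishes on the arc. Indeed, the functions $\prod_i(t+i)^{\alpha_i/k}$ with $0\leq\alpha_i<k$ have distinct monodromy characters around $-1,-2,-3$, so they are linearly independent over $\R(t)$.

(ii) At a point $a$ of the arc we have $|x|^2<\varepsilon$, so the corresponding form $H_a(y,c)$ is not a sum of squares. Moreover, $\varphi_1,\varphi_2,\varphi_3,t$ are local coordinates at $a$.

Suppose that $A=\sum B_i^2$ with all $B_i$ symmetric of degree less than $k$. By (i), the $B_i$ are all defined at some point $a$ of the arc. In the identity $H_x(\varphi,c)=\sum|B_iZc|^2$, fix $t$ at its value at $a$ and take the terms of order two in $\varphi$. This writes $H_a$ as a sum of squares, contrary to (ii). The claim about Theorem \ref{main} follows.

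Next suppose that the conclusion of Theorem \ref{nearlinear} holds with $e\leq2k-1$ and $\delta<1/(48n)$. Let $M$ be the module generated by the columns of $Q$ over the polynomial ring. The ratio $\dim(M\cap P_j^{nr})/h(j)$ is nondecreasing in $j$. To see this, pass to leading monomials for an order compatible with degree, and homogenize. If $X^\alpha$ is a uniformly random monomial of degree $j$ in $X_0,\ldots,X_m$, and we multiply it by $X_i$ with probability $(\alpha_i+1)/(j+m+1)$, the product is uniform in degree $j+1$. So the proportion of monomials that lie in a monomial ideal cannot decrease.

It follows that the space
\[ W=\{c\in P_{k-1}^{3r}:\ (I_r\otimes Z)c\in M\} \]
has codimension at most $\delta nr\,h(2k-1)\leq16\,\delta nr\,h(k-1)<\frac r3h(k-1)$. By (i), Lemma \ref{rank} applies with $F$ the field of real meromorphic functions on the arc. So at some point $a$ of the arc, the values of $W$ form a subspace of $\R^r\otimes\R^3$ of codimension less than $r/3$. Such a subspace contains $\lambda\otimes\R^3$ for some $\lambda\neq0$, because this imposes fewer than $r$ linear conditions on $\lambda$.

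Choose a linear map $\xi\mapsto c_\xi$ from $\R^3$ to $W$ with $c_\xi(a)=\lambda\otimes\xi$, and let $c_\xi^{(1)},\ldots,c_\xi^{(r)}$ be the components of $c_\xi$. By (\ref{cert}), the polynomial $\sum_jH_x(\varphi,c_\xi^{(j)})$ is a sum of squares of polynomials that are linear in $\xi$. Taking terms of order two in $\varphi$ as before, we find that $|\lambda|^2H_a(y,\xi)$ is a sum of squares. This again contradicts (ii). \qed
\end{example}

\end{document}
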